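\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}

\title[Rank-independent savings in the level aspect]{Rank-independent savings in the sup-norm problem of large level on $\PGL(n)$}
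\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an $L^2$-normalised Hecke--Maaß cusp form for $\Gamma_0(N)\le \SL_n(\R)$, where $n\geq3$. For prime $N$ we prove unconditionally that $\phi\ll N^{-\delta_n+\eps}$ on the bulk, with $\delta_n=\max(1/9,\,1/4-1/n)$. Toma had obtained the exponent $1/(4n^2)$ for prime $n$, and $1/(8n)$ under GRH. We also obtain a power saving for every level $N$ on the entire preimage of a compact set, with no cuspidal region removed.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $N\ge1$, let $\Gamma_0(N)\le\SL_n(\Z)$ consist of the matrices whose last row is $(0,\dots,0,*)$ modulo $N$, and put
\[
X_n(N)=\Gamma_0(N)\backslash\SL_n(\R)/\SO(n).
\]
We fix a Haar measure independently of $N$, so that this space has volume $N^{n-1+o(1)}$. Throughout, $\phi$ is a Hecke--Maaß cusp form on $X_n(N)$ with spectral parameter $\mu$ and $\|\phi\|_2=1$. It need not be new.

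Fix a compact set $\Omega\subset X_n(1)$ and let $\Omega_N^\natural$ be its preimage in $X_n(N)$. The pre-trace formula gives $\phi\ll_{\Omega,\mu}1$ on $\Omega_N^\natural$. Our aim is to save a power of $N$ over this baseline.

\subsection{Some history}
The amplification method for sup-norms originates with Iwaniec and Sarnak \cite{IS}. For $n=2$ and square-free level, the first saving in $N$ was found by Blomer and Holowinsky \cite{BH}. Harcos and Templier \cite{HT} reached $N^{-1/6+\eps}$, and Khayutin, Nelson and Steiner \cite{KNS} reached $N^{-1/4+\eps}$ by a fourth moment. For general level see \cite{Saha,AT}.

For $n\ge3$, Blomer and Maga \cite{BM} solved the problem in the spectral aspect on compact sets. The restriction to compact sets is needed there, by Brumley and Templier \cite{BT}. In the level aspect, Hu \cite{Hu} treated minimal vectors of large depth, and Toma \cite{Toma23} treated division algebras.

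The closest work, and to our knowledge the state of the art for $\Gamma_0(N)$, is Toma's paper \cite{Toma}. For prime $N$ he removes certain cuspidal regions from $\Omega_N^\natural$ to form the \emph{bulk} $\Omega_N$, defined in \cite[(1.1), (1.2)]{Toma}. For newforms he proves
\[
\|\phi|_{\Omega_N}\|_\infty\ll N^{-\frac1{4n^2}+\eps}\quad(n\text{ prime}),\qquad
\|\phi|_{\Omega_N}\|_\infty\ll N^{-\frac1{8n}+\eps}\quad(\text{all $n$, under GRH}).
\]

\subsection{Statement of results}
To $z\in\SL_n(\R)$ we attach the lattices of row vectors
\begin{equation}\label{eq:pair}
L=\Z^nz^{-T},\qquad \Lambda=\Z^n\diag(1,\dots,1,N)z^{-T}.
\end{equation}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda$, and define
\[
\Delta(z)=\max\Big(\frac{\lambda_n^n}{N},\frac{N}{\lambda_1^n}\Big),\qquad
\Omega_N^\flat=\{z\in\Omega_N^\natural:\Delta(z)\le N^{1/(4n^2)}\}.
\]
For large $N$, this set contains Toma's bulk (Remark \ref{rem:bulk}).

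\begin{theorem}\label{thm:bulk}
Let $n\ge3$ and let $N$ be prime. For $z\in\Omega_N^\flat$ we have
\[
\phi(z)\ll_{n,\Omega,\mu,\eps}\Delta(z)^{1/2}N^{-\theta_n+\eps},\qquad \theta_n=\max\Big(\frac18,\ \frac14-\frac7{8n}\Big).
\]
In particular,
\[
\|\phi|_{\Omega_N^\flat}\|_\infty\ll_{n,\Omega,\mu,\eps}N^{-\delta_n+\eps},\qquad \delta_n=\max\Big(\frac19,\ \frac14-\frac1n\Big).
\]
\end{theorem}

Thus the saving does not decay with the rank, and for every $n\geq3$ it exceeds the one previously known under GRH. Our second result removes both the truncation and the restriction on the level.

\begin{theorem}\label{thm:all}
For all $n\ge2$ and all $N\ge1$,
\[
\|\phi|_{\Omega_N^\natural}\|_\infty\ll_{n,\Omega,\mu,\eps}N^{-\frac1{2n(n+3)}+\eps}.
\]
\end{theorem}

For $n\ge3$ this exponent is at least $1/(4n^2)$. The conditional bound improves as well. Write $\lambda_\phi(p)$ for the unitarily normalised Hecke eigenvalue.

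\begin{theorem}\label{thm:cond}
Let $n\ge3$ and let $N$ be prime. Suppose that $\sum_{P\le p\le2P,\,p\ne N}|\lambda_\phi(p)|\gg_\eps P^{\vartheta-\eps}$ for $P=N^{1-1/n}$. Then
\[
\|\phi|_{\Omega_N^\flat}\|_\infty\ll_{n,\Omega,\mu,\eps}N^{-(2\vartheta-1)\frac{n-1}{2n}+\eps}.
\]
\end{theorem}

By \cite[Lemma 3.1]{Toma}, GRH allows $\vartheta=3/4$. This gives the exponent $(n-1)/(4n)$ in place of $1/(8n)$.

Heuristically, our unconditional amplifier of length $P$ places $P^{2n-1}$ points in a space of volume $N^{n-1}$. Its natural limit is therefore the exponent $(n-1)/(4n-2)$, which for $n=2$ is that of Harcos and Templier. One would like this exponent on all of $\Omega_N^\natural$ and for all $N$, and we do not achieve that. Theorem \ref{thm:bulk} comes within $O(1/n)$ of it on the bulk, while the exponent in Theorem \ref{thm:all} still decays with $n$.

\subsection{Methods}
We amplify with the relation between $T_pT_p^*$ and the identity, which also appears in \cite{BM4,HRR}. We use it as a walk with two steps: first to a superlattice of $L$, then to a sublattice of that. Only the second step has to be summed completely, so inconvenient first steps may be discarded.

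\subsubsection{The bulk}
Each matrix to be counted acts on $L/\Lambda$ by a scalar $a\in\F_N^\times$. Its graph is then a sublattice of a lattice $\cM_a\subset\R^{2n}$. We count these graphs row by row, as Schmidt \cite{Schmidt} counts sublattices and Toma \cite{Toma} counts matrices. Few of the $\cM_a$ are unbalanced, because a short vector of $\cM_a$ or of its dual determines $a$. This last idea is due to Konyagin \cite{Kon}, in work on multiplicative energy; see also \cite{Kerr}.

\subsubsection{The cuspidal regions}
If the minima of $\Lambda$ have a gap, the relevant matrices lie in a parabolic subgroup and commute on a quotient space. Commutativity of small Hecke returns is familiar from \cite{BL,SV}. There are now too many matrices to estimate trivially. We find the required cancellation on the spectral side, using a test function that annihilates the non-generic spectrum (compare \cite{LV}) and a Rankin--Selberg bound. In one cusp we also use that a non-zero frequency has few prime factors, much as in \cite{Sound}.

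\subsection*{Notation}
Implied constants may depend on $n,\Omega,\mu$ and $\eps$, and $\eps$ may change from line to line. We assume that $N$ is large. The parameter $P\leq N$ is always at least a fixed positive power of $N$, and $\cP$ is the set of primes in $[P,2P]$ not dividing $N$.

\section{Preliminaries on lattices}

\subsection{Successive minima}
Let $\cM$ be a lattice of rank $s$ with minima $\nu_1\le\dots\le\nu_s$, and let $r_\cM(H)$ count its points of length at most $H$. We use the following standard facts \cite{Cassels}. The covolume is $\asymp\nu_1\cdots\nu_s$, the dual lattice has minima $\asymp1/\nu_l$, and
\begin{equation}\label{eq:points}
r_\cM(H)\asymp\prod_{l=1}^s\max(1,H/\nu_l).
\end{equation}
The upper bound also holds for balls with arbitrary centre.

A lattice $\Sigma$ of rank $n$ has \emph{shape} $(H_1,\dots,H_n)$ if the $H_i$ are powers of $2$ and its $i$-th minimum lies in $(H_i/2,H_i]$. In each of our counts there are $O(N^\eps)$ shapes. Choose vectors realising the minima, and let $\Sigma_i$ be the intersection of $\Sigma$ with the span of the first $i$ of them. Then $\Sigma_i=\Sigma_{i-1}+\Z u_i$ with $|u_i|\ll H_i$. We call $u_i$, taken modulo $\Sigma_{i-1}$, the \emph{$i$-th row}.

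\begin{lemma}\label{lem:row}
Consider sublattices $\Sigma\subset\cM$ of a given shape. Once $\Sigma_{i-1}$ is fixed, the number of possibilities for the $i$-th row is
\[
\ll r_\cM(H_i)\prod_{j<i}\frac{H_j}{H_i}.
\]
\end{lemma}
\begin{proof}
The cosets $u_i+\Sigma_{i-1}$ are disjoint. By \eqref{eq:points}, each contains $\gg\prod_{j<i}H_i/H_j$ points of length $O(H_i)$.
\end{proof}

\subsection{Neighbours}
Two lattices of rank $s$ are \emph{$p$-neighbours} if their intersection has index $p$ in both. A lattice has $O(p^{2s-2})$ of them.

\begin{lemma}\label{lem:nbr}
Suppose that $L\ne L'$ have a common $p$-neighbour. Then $[L:L\cap L']$ is $p$ or $p^2$. In the first case there are $O(p^{s-1})$ common $p$-neighbours. In the second, each of them is $A+B$, where $A\subset L$ and $B\subset L'$ have index $p$ and contain $L\cap L'$.
\end{lemma}
\begin{proof}
For a common neighbour $L''$, put $A=L''\cap L$ and $B=L''\cap L'$. If $A=B$, then $L\cap L'=A$ has index $p$ in $L$ and in $L''$. Otherwise $L''=A+B\subset L+L'$, and $A\cap B\subset L\cap L'$ has index $p^2$ in $L$. So if $[L:L\cap L']=p$, then $L''$ lies with index $p$ either above $L\cap L'$ or below $L+L'$. If the index is $p^2$, then $A\cap B=L\cap L'$.
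\end{proof}

\subsection{Pairs of lattices}
Let $Y$ be the space of pairs of lattices $\Lambda\subset L$ in $V=\R^n$ with $L/\Lambda$ cyclic of order $N$, up to positive scalars. The group $G=\SL_n(\R)$ acts on the right, and \eqref{eq:pair} identifies $Y$ with $\Gamma_0(N)\backslash G$. We regard $\phi$ as an $\SO(n)$-invariant function on $Y$.

From now on $(L,\Lambda)$ is the pair attached to a point $z\in\Omega_N^\natural$. All minima of $L$ and of its dual $L^*$ are then $\asymp1$. In particular, for any lattice $L'$, only $O(1)$ bounded matrices map $L$ onto $L'$.

Every lattice $L'$ considered below agrees with $L$ at the primes dividing $N$. It has a unique sublattice $\Lambda(L')$ that agrees with $\Lambda$ at those primes and with $L'$ elsewhere. We abbreviate $\phi(L',\Lambda(L'))$ to $\phi(L')$.

\begin{remark}\label{rem:bulk}
Up to scaling, $\Lambda$ is the lattice $L_{z'}$ of \cite{Toma}. Take a point of $\Omega_N$ and reduce it as in \cite[Proposition 5.2]{Toma}. If the Fricke involution is used, the proof of that proposition shows that $\Lambda$ is balanced. If not, $\Lambda^*$ has Iwasawa coordinates $Ny_1,y_2,\dots,y_{n-1}$, all $\gg1$ and $\ll N^{1/(2n^4)}$. In both cases $\lambda_{i+1}/\lambda_i\ll N^{1/(2n^4)}$, so $\Delta\ll N^{(n-1)/(4n^3)}$. Hence $\Omega_N\subset\Omega_N^\flat$ for large $N$.
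\end{remark}

\section{The amplified pre-trace formula}

\subsection{The test function}
We normalise spectral parameters so that the tempered ones are imaginary. Let $D$ be the invariant differential operator with eigenvalue $\prod_{i\ne j}(1-\mu_i+\mu_j)$. Cusp forms satisfy $|\operatorname{Re}\mu_i|<1/2$ by \cite{JS}, so $D\phi\neq0$. We can therefore fix a bi-$\SO(n)$-invariant function $h\in D\,C_c^\infty(\SO(n)\backslash G/\SO(n))$, depending only on $\mu$, such that $\int_G\phi(yg)h(g)\,dg=\phi(y)$. Define a function on $Y$ by
\[
\Psi[L'](y)=\sum_{g\in G:\ (L',\Lambda(L'))g=y}h(g).
\]
Unfolding gives $\int_Y\phi\,\Psi[L']=\phi(L')$.

A \emph{collision} is a triple $(L_1,L_2,\gamma)$, where $\gamma\in\GL_n^+(\R)$ satisfies
\[
L_1\gamma=L_2,\qquad\Lambda(L_1)\gamma=\Lambda(L_2),\qquad\|\gamma\|,\|\gamma^{-1}\|\le C_0.
\]
Take $C_0$ large in terms of $h$, and suppose that the covolumes of $L_1$ and $L_2$ differ by a factor of at most $2$. Then $\Psi[L_1]$ and $\Psi[L_2]$ have disjoint supports unless there is a collision. Moreover,
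\begin{equation}\label{eq:inner}
\langle\Psi[L_1],\Psi[L_2]\rangle=\sum_{\text{collisions }(L_1,L_2,\gamma)}\kappa(\gamma),
\end{equation}
where $\kappa(\gamma)=\int h(g)\overline{h(\gamma^{-1}g)}\,dg\ll1$ is extended to be invariant under scalars. For a family $\mathcal F$ of such lattices and $|c_{L'}|\le1$, Cauchy--Schwarz now gives
\begin{equation}\label{eq:pretrace}
\Big|\sum_{L'\in\mathcal F}c_{L'}\phi(L')\Big|^2\ll\#\{\text{collisions with }L_1,L_2\in\mathcal F\}.
\end{equation}

\subsection{Hecke eigenvalues on average}
Let $T_p$ be $p^{-(n-1)/2}$ times the sum over sublattices of index $p$, so that $T_p\phi=\lambda_\phi(p)\phi$. Its adjoint is the corresponding sum over superlattices. Put
\[
\Phi_p=p^{-(n-1)/2}\sum_{[L:L^-]=p}\Psi[L^-]=T_p^*\Psi[L].
\]

\begin{lemma}\label{lem:RS}
We have $\sum_{p\in\cP}\big(|\lambda_\phi(p)|^2+\|\Phi_p\|_2^2\big)\ll PN^\eps$.
\end{lemma}
\begin{proof}
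Let $\sigma$ be a unitary cuspidal representation of $\GL(m)$ with analytic conductor $C(\sigma)$. Li \cite[Theorem 2]{Li} proved $L(1+\eps,\sigma\times\tilde\sigma)\ll_{m,\eps}C(\sigma)^\eps$. The Dirichlet coefficients are non-negative, so if $\sigma$ is unramified outside $N$, then
\begin{equation}\label{eq:Li}
\sum_{p\in\cP}|\lambda_\sigma(p)|^2\ll P(PC(\sigma))^\eps.
\end{equation}
This handles $\lambda_\phi$.

The spectrum of $L^2(X_n(N))$ consists of representations $\varpi$ unitarily induced from the discrete spectrum of Levi subgroups. By M\oe glin and Waldspurger \cite{MW}, a non-cuspidal discrete representation of $\GL(m)$ is a residue attached to $\sigma|\cdot|^{(j-1)/2},\dots,\sigma|\cdot|^{(1-j)/2}$, with $\sigma$ cuspidal and $j\ge2$. If such a factor occurs in $\varpi$, two entries of $\mu_\varpi$ differ by $1$, and $D$ annihilates $\varpi$.

Since $\Psi[L]$ lies in the image of $D$, its spectral measure is supported on representations induced from cusp forms. For these, $\lambda_\varpi(p)=\sum_i\lambda_{\sigma_i}(p)p^{it_i}$, where $C(\sigma_i)\ll(N(1+\|\mu_\varpi\|))^{O(1)}$. By \eqref{eq:Li},
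\[
\sum_{p\in\cP}|\lambda_\varpi(p)|^2\ll PN^\eps(1+\|\mu_\varpi\|).
\]
Integrate this against the spectral measure. By \eqref{eq:inner}, both $\Psi[L]$ and its image under the Laplacian have norm $O(1)$, and the claim follows.
\end{proof}

\subsection{Amplifiers}
For $p\in\cP$, let $\cG_p$ be any set of at least $p^{n-1}/2$ superlattices $L^+\supset L$ of index $p$. We call them \emph{good}. Let $\cT_p$ be the set of $p$-neighbours $L'$ of $L$ with $L+L'\in\cG_p$. Summing the Hecke relation over the points $L^+\in\cG_p$ gives
\begin{equation}\label{eq:amp}
|\cG_p|\,\phi(L)=p^{(n-1)/2}\lambda_\phi(p)\sum_{L^+\in\cG_p}\phi(L^+)-\sum_{L'\in\cT_p}\phi(L').
\end{equation}
We choose $\cG_p$ differently in the next two sections.

\section{Counting matrices in the bulk}\label{sec:bulk}

In this section $n\ge3$, the level $N$ is prime and $z\in\Omega_N^\flat$. We write $\Delta=\Delta(z)$ and $R=N^{1/n}$.

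\subsection{Graphs and multipliers}
Fix an isomorphism $c:L/\Lambda\to\F_N$. It extends to our other lattices $L'$, with kernel $\Lambda(L')$. The matrix $\gamma$ of a collision satisfies $c(x\gamma)=a\,c(x)$ for some $a\in\F_N^\times$, its \emph{multiplier}. The graph of $\gamma$ over $L\cap L\gamma^{-1}$ is a primitive sublattice of
\[
\cM_a=\{(x,y)\in L\times L:c(y)=a\,c(x)\}.
\]
The graph determines $\gamma$, and its covolume is $\asymp m(\gamma):=[L:L\cap L\gamma^{-1}]$.

The lattice $\cM_a$ has covolume $N$. With $\nu_1\le\dots\le\nu_{2n}$ its minima, put
\[
t=\min(\nu_1,R/\nu_{2n}),\qquad K(a)=t^n.
\]
Note that $t^2\le R$, so $K(a)\le N^{1/2}$. Note also that $K(a^{-1})=K(a)$.

\begin{lemma}\label{lem:mult}
We have $K(a)\gg1/\Delta$. For $K\ge1$, there are $O(\Delta K^2)$ values of $a$ with $K(a)\le K$.
\end{lemma}
\begin{proof}
The first claim follows from $\nu_1\gg1$ and $\nu_{2n}\le\lambda_n$. For the second we may assume $K\le N^{1/2}$. Put $T=K^{1/n}$, so that $T<\lambda_1$.

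Suppose $\nu_1\le T$. Then $\cM_a$ contains some $(x,y)\ne0$ of length at most $T$. We have $c(x)\ne0$, since otherwise $x,y\in\Lambda$. So $(x,y)$ determines $a$, and there are $O(K^2)$ such vectors.

Suppose $\nu_{2n}\ge R/T$. Then the dual lattice
\[
\cM_a^*=\{(\xi,\eta)\in\Lambda^*\times\Lambda^*:\xi+a\eta\in L^*\}
\]
contains a non-zero vector of length $O(T/R)=o(1)$. We have $\eta\notin L^*$, since otherwise $\xi,\eta\in L^*$ would both vanish. So this vector determines $a$. By \eqref{eq:points}, each of $\xi,\eta$ has $\ll K\prod_i\max(1,\lambda_i/R)$ possibilities. The last product is $\asymp\prod_i\max(1,R/\lambda_i)$. These two products multiply to $O(\Delta)$, so each is $O(\Delta^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:graphs}
Let $1\le X\ll N$, and put $K=K(a)$ and $\rho=\max(1/K,X/N)$. Consider the primitive rank $n$ sublattices of $\cM_a$ of a fixed shape and of covolume $O(X)$. Given the earlier rows, the $i$-th row has $O(\rho H_i^n)$ possibilities. The total number of these sublattices is
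\[
\ll S:=\Big(\frac XK\Big)^2+\frac{X^{n+1}}{NK^{n-1}}+\Big(\frac{X^2}N\Big)^n.
\]
\end{lemma}
\begin{proof}
Write $r=r_{\cM_a}$. We have
\begin{equation}\label{eq:poly}
\nu_1\cdots\nu_l\ge t^l\qquad\text{and}\qquad\nu_1\cdots\nu_l\gg N(t/R)^{2n-l}.
\end{equation}
By \eqref{eq:points}, $r(H)\ll H^n/K$ for $t\le H\le R/t$, and $r(H)\ll H^{2n}/N$ for $H\ge R/t$. All $H_i$ are at least $t$, and $H_i^{n-i+1}\prod_{j<i}H_j\ll X$. So by Lemma \ref{lem:row}, the $i$-th row has $O(H_i^n/K)$ possibilities if $H_i<R/t$, and
\begin{equation}\label{eq:rowI}
O(H_i^nX/N)
\end{equation}
possibilities otherwise. This proves the first claim.

\emph{Case I: $H_n\ge R/t$.} The product of the row bounds is $\ll X^n\rho^{n-1}X/N\ll S$.

\emph{Case II: $H_n<R/t$.} Let $s_i\ge i$ be the number of minima $\nu_l\le H_i$, with $s_0=0$. Let $j$ be the largest index with $s_j=j$. Then $\Sigma_j$ is determined, since it is primitive and spans the same space as the vectors of $\cM_a$ of length at most $H_j$. If $j=n$, there is at most one sublattice, and its existence implies $K\ll X$.

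Now let $j<n$, so that $s_l\ge l+1$ for $j<l\le n$. By \eqref{eq:poly},
\[
r(H_n)\ll\frac{H_n^{s_n}(R/t)^{2n-s_n}}N\le\frac{H_n^{n+1}}{Rt^{n-1}}.
\]
For $i>j$, \eqref{eq:points} gives
\[
r(H_i)\ll r(H_n)\prod_{l=i}^{n-1}\Big(\frac{H_l}{H_{l+1}}\Big)^{l+1}=\frac{r(H_n)}{H_n^{n+1}}\,H_i^{i+1}H_{i+1}\cdots H_n.
\]
By Lemma \ref{lem:row}, the $i$-th row therefore has
\begin{equation}\label{eq:rowII}
O\Big(\frac{H_iX}{Rt^{n-1}}\Big)
\end{equation}
possibilities. The product over $i>j$ is $\ll Xt^{-j}(X/(Rt^{n-1}))^{n-j}$. This is largest at $j=0$ or at $j=n-1$. There it equals $X^{n+1}/(NK^{n-1})$ and $X^2/(Rt^{2n-2})\le(X/K)^2$, respectively.
\end{proof}

\begin{corollary}\label{cor:short}
Let $N^{1/4}\le P\le N^{1-1/n}$. There are $O(P^nN^\eps)$ matrices $\gamma$ occurring in collisions with $m(\gamma)\le2P$. There are also $O(P^nN^\eps)$ collisions between superlattices of $L$ with index in $\cP$.
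\end{corollary}
\begin{proof}
Sum Lemma \ref{lem:graphs} over $a$, using Lemma \ref{lem:mult}. The number of matrices is
\[
\ll N^\eps\Big(\Delta^3P^2+\frac{\Delta^nP^{n+1}}N+\frac{P^{2n}}{N^{n-1}}\Big)\ll P^nN^\eps,
\]
since $\Delta\le N^{1/(4n^2)}$. Now consider collisions between superlattices. The $O(1)$ matrices with $L\gamma=L$ contribute $O(P^n)$. For any other $\gamma$, we have $L_1=L+L\gamma^{-1}$ and $m(\gamma)\le2P$, so $\gamma$ determines the collision.
\end{proof}

\subsection{A bound for each multiplier}
For the rest of the section, let $P\geq N^{1/4}$ and $P^2\le N/\Delta$. In particular, $P^2\le\lambda_1^n$. For a small constant $\eta>0$, we call $L^+$ good if $\Lambda(L^+)$ has no non-zero vector shorter than $\eta P^{1/n}$.

If $L^+$ is not good, then $L^+=L+\Z x/p$ for some non-zero $x\in\Lambda$ of length at most $H=2\eta P^{1+1/n}$. The number of such $x$ is
\[
\ll1+(H/\lambda_1)^{n-1}+H^n/N\ll1+\eta P^{n-1}.
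\]
Thus $|\cG_p|\ge p^{n-1}/2$ for suitable $\eta$. Put $\cT=\bigcup_{p\in\cP}\cT_p$.

\begin{proposition}\label{prop:each}
For every $a$, there are $O(P^{2n-1}N^\eps)$ collisions in $\cT$ with multiplier $a$.
\end{proposition}
\begin{proof}
For a shape $\mathbf H$, put $\sigma(\mathbf H)=\prod_i\max(1,H_i^n/P)$. We first fix $L_2$, and show that there are $O(\sigma(\mathbf H))$ collisions with multiplier $a$ in which $L\cap L_1$ has shape $\mathbf H$.

Each such collision is determined by the graph of $\gamma$ over $L\cap L_1$. This graph has minima $\asymp H_i$ and lies in
\[
\cM=\{(x,y)\in L\times L_2:c(y)=a\,c(x)\}.
\]
Fix one of these collisions. The map $(x,y)\mapsto y\gamma^{-1}-x$ sends $\cM$ into $\Lambda(L+L_1)$, and its kernel is the graph. Since $L+L_1$ is good,
\[
r_\cM(H_i)\ll\max(1,H_i^n/P)\prod_{j<i}H_i/H_j.
\]
Lemma \ref{lem:row} now gives the bound $O(\sigma(\mathbf H))$.

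Next, fix the shapes $\mathbf H'$ of $L\cap L_1$ and $\mathbf H$ of $L\cap L_2$. Inverting the collisions if necessary, assume $\sigma(\mathbf H')\le\sigma(\mathbf H)$. By Lemma \ref{lem:row}, there are $\ll P^n\prod_{j<i}H_j/H_i$ choices of $L\cap L_2$, and each allows $O(P^{n-1})$ choices of $L_2$. The number of collisions is thus
\[
\ll P^{2n-1}\prod_i\Big(\max(1,H_i^n/P)\prod_{j<i}\frac{H_j}{H_i}\Big).
\]
Each factor of the outer product is at most $\max(1,H_1\cdots H_n/P)\ll1$.
\end{proof}

\subsection{Nearly balanced multipliers}
Take a collision with $L_1\in\cT_p$ and $L_2\in\cT_q$. Then $L_1$ is a $p$-neighbour of $L$ and a $q$-neighbour of $L\gamma^{-1}$. We record how many collisions share the same $\gamma$.

If $p\ne q$, then $m(\gamma)=pq$ and there are $O(1)$ of them. If $p=q$, we use Lemma \ref{lem:nbr}. Together with Corollary \ref{cor:short}, it shows that
\begin{equation}\label{eq:small}
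\#\{\text{collisions in $\cT$ with }m(\gamma)\le2P\}\ll P^{2n-1}+P^{n-1}\cdot P^nN^\eps.
\end{equation}
If $m(\gamma)=p^2$, there are $O(P^e)$ of them. Here $e\in\{0,1,2\}$ counts the non-cyclic groups among $L/(L\cap L\gamma^{-1})$ and $L/(L\cap L\gamma)$. By the theory of elementary divisors, $e=2$ requires $n\ge4$.

Let $C(a)$ be the number of collisions in $\cT$ with multiplier $a$ and $m(\gamma)>2P$.

\begin{proposition}\label{prop:generic}
Suppose that $K=K(a)\ge1$. Then
\begin{equation}\label{eq:gen1}
C(a)\ll N^\eps P^{2n}\max(1/K,P^2/N)^{n-1}.
\end{equation}
If $P=N^{1/4}$, then also
\begin{equation}\label{eq:gen2}
C(a)\ll N^\eps P^{2n-1}K^{-2}.
\end{equation}
\end{proposition}
\begin{proof}
The graphs have covolume $\asymp X:=P^2$. Fix their shape and use the notation of Lemma \ref{lem:graphs}.

We first claim that, if $\Sigma'=L\cap L\gamma^{-1}$ has non-cyclic quotient of order $p^2$, then the last row has only
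\begin{equation}\label{eq:last}
O(1+H_n^n/\lambda_1^n)
\end{equation}
possibilities. Write the rows as $(x_i,x_i\gamma)$. The space $\Sigma'/pL$ has dimension $n-2$, so $p$ divides the non-zero vector $x_1\wedge\dots\wedge x_{n-1}\in\bigwedge^{n-1}L$. This vector has length $o(P^2)$. It therefore determines $p$ and is not divisible by $p^2$. So $x_1,\dots,x_{n-1}$ have rank $n-2$ modulo $p$, and $\Sigma'=pL+\sum_{i<n}\Z x_i$ is determined by the earlier rows. We may thus fix $x_n$, of length $O(H_n)$. Then $x_n\gamma$ lies in a prescribed coset of $\Lambda$ and has length $O(H_n)$. This proves the claim.

For \eqref{eq:gen1}, the matrices with $p\neq q$ or $e=0$ contribute $O(X^n\rho^n)$, by the row bounds. For the others, we may assume after inverting that \eqref{eq:last} applies. Their number is
\[
\ll\rho^{n-1}(X/H_n)^n(1+H_n^n/\lambda_1^n)\ll\rho^{n-1}X^{n-1},
\]
because $H_n^n\gg X$ and $\lambda_1^n\ge X$. Each accounts for $O(P^2)$ collisions.

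For \eqref{eq:gen2}, we have $K\le X=N^{1/2}$, and so $S\ll(X/K)^{n-1}$. The matrices with $p\neq q$ or $e\le1$ contribute $O(PS)$, which suffices.

It remains to treat $e=2$, where $n\ge4$. In the proof of Lemma \ref{lem:graphs}, replace the bound for the last row by \eqref{eq:last}. In Case I, comparison with \eqref{eq:rowI} shows that the total is multiplied by $O((K+\Delta)/X)$. In Case II with $j<n$, we have $X^{1/n}\ll H_n<R=X^{2/n}$. Comparison with \eqref{eq:rowII} then gives the factor $O(\Delta KX^{-1+1/n})$. The contribution is therefore
\[
\ll P^2\big(1+\Delta KX^{-1+1/n}S\big)\ll\Delta P^{2n-2+2/n}K^{2-n}\ll P^{2n-1}K^{-2},
\]
since $\Delta\le P^{1/2}$ and $n\ge4$.
\end{proof}

\section{Counting near the cusps}\label{sec:cusp}

Now let $n\ge2$, the level $N$ and the point $z\in\Omega_N^\natural$ be arbitrary. Put $\lambda_0=1$, and let $C$ be a sufficiently large constant.

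\begin{proposition}\label{prop:cusp}
Suppose that, for some $0\le k\le n-1$,
\begin{equation}\label{eq:gap}
\lambda_{k+1}\ge CP^2\max(\lambda_k,P^2).
\end{equation}
Then $\phi(z)\ll P^{-1/2}N^\eps$.
\end{proposition}

The proof occupies the rest of the section.

\subsection{Passing to a quotient}
Let $W$ be the span of $k$ vectors realising $\lambda_1,\dots,\lambda_k$, and put $d=n-k$. A bar denotes the image in $V/W$, with the quotient norm. The lattice $\bar L$ is generated by vectors of length $O(1)$. Non-zero vectors of $\bar\Lambda$ have length $\gg\lambda_{k+1}$, since $\Lambda\cap W$ has covering radius $O(\lambda_k)$.

Call $\gamma$ \emph{admissible} if it occurs in a collision with $pL\subset L_1\subset p^{-1}L$ and $qL\subset L_2\subset q^{-1}L$, for some $p,q\in\cP$.

\begin{lemma}\label{lem:commute}
Admissible matrices preserve $W$, and the maps $\bar\gamma$ that they induce on $V/W$ commute.
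\end{lemma}
\begin{proof}
The matrix $pq\gamma$ has norm $O(P^2)$ and maps both $L$ and $\Lambda$ into themselves. It sends the vectors spanning $W$ to vectors of $\Lambda$ shorter than $\lambda_{k+1}$, and these lie in $W$.

As $L/\Lambda$ is cyclic, the commutator of two such matrices maps $L$ into $\Lambda$. It has norm $O(P^4)$. By \eqref{eq:gap}, it therefore kills the generators of $\bar L$.
\end{proof}

Let $\mathcal O$ be the commutative ring of those endomorphisms of $\bar L$ that lie in the $\Q$-algebra generated by the $\bar\gamma$. For $p\in\cP$, let $\cA$ be its image in the endomorphism algebra of $E=p^{-1}\bar L/\bar L\cong\F_p^d$. A line in $E$ is \emph{bad} if it lies in the image of a singular element of $\cA$.

The algebra $\cA$ has at most $d$ maximal ideals $\mathfrak m$, and each $E\mathfrak m$ is a proper subspace. So the bad lines form a proportion $O(1/p)$ of all lines. They are permuted by the units of $\mathcal O$.

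We call $L^+$ good if $\bar L^+/\bar L$ is a line that is not bad. Each line arises from $p^k$ superlattices, so $|\cG_p|\ge p^{n-1}/2$. Good superlattices satisfy $L^+\cap W=L\cap W$.

\begin{lemma}\label{lem:bad}
Let $\gamma$ be admissible. Suppose that the $p$-part of $(\bar L+\bar L\bar\gamma)/\bar L$ has order $p$ or $p^2$ and is not all of $E$. Then every line contained in it is bad.
\end{lemma}
\begin{proof}
Let $p^j$ be the exponent of this group. Some multiple of $p^j\bar\gamma$ by an integer prime to $p$ lies in $\mathcal O$. Its image in $E$ is the $p$-torsion of the group, which is a proper subspace.
\end{proof}

Split $\cT_p$ into the set $\cT_p'$ of lattices not containing $L\cap W$ and the set $\cT_p''$ of those containing it. Let $F_p$, $F_p'$ and $F_p''$ be the sums of $\Psi[\,\cdot\,]$ over $\cG_p$, $\cT_p'$ and $\cT_p''$.

\subsection{A single prime}

\begin{lemma}\label{lem:norms}
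We have $\|F_p\|_2\ll p^{(n-1)/2}$, $\ \|F_p'\|_2\ll p^{n-1}\|\Phi_p\|_2$ and $\|F_p''\|_2\ll p^{n-1}$.
\end{lemma}
\begin{proof}
Consider a collision within $\cG_p$ or within $\cT_p'$. Both $\bar L_1$ and $\bar L_2$ contain $\bar L$ with index $p$, and neither line is bad. We claim that
\begin{equation}\label{eq:unit}
\bar L\bar\gamma=\bar L.
\end{equation}
For $d=1$ this is clear. For $d\ge2$, we would otherwise have $\bar L+\bar L\bar\gamma=\bar L_2$, contrary to Lemma \ref{lem:bad}.

For $\cG_p$, the lattice $L$ is the preimage of $\bar L$ in $L_1$ and in $L_2$. So \eqref{eq:unit} gives $L\gamma=L$, and the first bound follows.

The elements of $\cT_p'$ are obtained, each exactly once, in two steps. First choose $L^-\subset L$ of index $p$ with $\bar L^-=\bar L$. Then choose one of the $|\cG_p|$ superlattices $L'\supset L^-$ of index $p$ for which $\bar L'/\bar L$ is a line that is not bad. Here $L^-$ is the preimage of $\bar L$ in $L'$.

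By \eqref{eq:unit}, a collision within $\cT_p'$ thus restricts to a collision $(L_1^-,L_2^-,\gamma)$. Conversely, in such a collision $\bar\gamma$ is a unit of $\mathcal O$ and permutes the bad lines. So it extends in exactly $|\cG_p|$ ways. By \eqref{eq:inner},
\[
\|F_p'\|_2^2=|\cG_p|\,\Big\|\sum_{\bar L^-=\bar L}\Psi[L^-]\Big\|_2^2.
\]
The sublattices in this sum meet $W$ in a subgroup of index $p$ in $L\cap W$. The other sublattices of index $p$ contain $L\cap W$. Admissible matrices change volumes in $W$ by a bounded factor, so the two kinds never collide. The last norm is therefore at most $p^{(n-1)/2}\|\Phi_p\|_2$, which proves the second bound.

For the third bound we may assume $d\ge2$, since otherwise $\cT_p''$ is empty. Given a collision within $\cT_p''$, put $L'=L\gamma$. The lattices $L$, $L_2$ and $L'$ have the same intersection with $W$. Also, $L_2$ is a common $p$-neighbour of $L$ and $L'$, and the same holds for their images in $V/W$.

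Given $\bar L_2$, the lattice $L\cap L_2$ is determined, and there are at most $p^k$ choices of $L_2$. In the same way, $L_2$ and $\bar L'$ leave at most $p^k$ choices of $L'$. Finally, $L'$ leaves $O(1)$ choices of $\gamma$. It is therefore enough to show that there are $O(p^{2d-2})$ pairs $(\bar L_2,\bar L')$.

This is clear for $\bar L'=\bar L$. Suppose that $[\bar L:\bar L\cap\bar L']=p^2$. Then $\bar L_2\subset\bar L+\bar L'$ by Lemma \ref{lem:nbr}. Since $\bar L'$ and $\bar L$ have the same covolume, Nakayama's lemma gives $\bar L+\bar L'\ne p^{-1}\bar L$. By Lemma \ref{lem:bad} the line $(\bar L+\bar L_2)/\bar L$ is bad, so this case does not occur.

In the remaining case $\bar L'$ is a $p$-neighbour of $\bar L$. By Lemma \ref{lem:nbr}, it suffices to show that there are $O(p^{d-1})$ such $\bar L'$. The maps $p\bar\gamma$ and $p\bar\gamma^{-1}$ induce elements of $\cA$ of rank one. The image of the first determines $\bar L+\bar L'$, and the kernel of the second determines $\bar L\cap\bar L'$. These two lattices leave at most $p$ choices of $\bar L'$.

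Two commuting maps of rank one are proportional or have product zero. So, up to scalars, at most $d$ rank one elements of $\cA$ are not nilpotent. The images of the nilpotent ones span a subspace $I$ that lies in all of their kernels. If there are any, then $1\le\dim I\le d-1$, and they have $O(p^{\dim I-1})$ images and $O(p^{d-\dim I-1})$ kernels. In all cases there are $O(p^{d-2})$ pairs of an image and a kernel, as required.
\end{proof}

\subsection{Different primes}

\begin{lemma}\label{lem:mass}
There are numbers $M_p\ge0$ with $\sum_{p\in\cP}M_p^2\ll1$ such that $|\int_Y\phi F|\le M_p\|F\|_2$ for each $F\in\{F_p,F_p',F_p''\}$.
\end{lemma}
\begin{proof}
First let $d\ge2$ and $p\ne q$. Suppose that $L_1\in\cG_p$ collides with $L_2\in\cG_q$, or that the same happens for $\cT'$ or for $\cT''$. Locally at $q$ we have $L_1=L$, and hence $\bar L\bar\gamma=\bar L_2$. The $q$-part of $(\bar L+\bar L\bar\gamma)/\bar L$ is then the line $(\bar L+\bar L_2)/\bar L$. This line is bad by Lemma \ref{lem:bad}, a contradiction. So within each of the three families of functions, the supports are disjoint. We take $M_p$ to be the $L^2$-norm of $\phi$ on the union of the three supports belonging to $p$.

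Now let $d=1$. Consider the points $y=(L',\Lambda')\in Y$ with the following property: some hyperplane $W'$ is spanned by vectors of $\Lambda'$ that are shorter than the generator of the image of $\Lambda'$ in $V/W'$. Such a $W'$ is unique. Let $U\cong\R^{n-1}$ be the group acting trivially on $W'$ and on $V/W'$, and let $U_y$ be the stabiliser of $y$ in it. The orbit $yU\cong U/U_y$ is a torus whose points all have the same property.

Let $Y'$ be the set of such $y$ for which $U_y$ is generated by elements of norm at most $N^A$, where $A$ is a large constant. It is fibred by these tori, and the measure disintegrates into their Haar measures. By \eqref{eq:gap}, it contains the supports of $F_p$ and $F_p'$. For a function on $Y'$, let $\Pi_p$ be the average over the $p$-torsion of each torus.

Choose $x\in L$ projecting to a generator of $\bar L$. The good superlattices are $(L\cap W)+\Z(x+w)/p$, with $w\in L\cap W$ taken modulo $p$. They are permuted transitively by the maps that fix $W$ pointwise and send $x$ to $x+Nw'$, for $w'\in L\cap W$. These maps preserve $(L,\Lambda)$, and their $p$-th powers fix each good superlattice. So $\cG_p$ is a coset of the $p$-torsion in one torus, and this remains true after right translation by $G$. The same argument applies with each $L^-$ in place of $L$. It follows that $\int\phi F=\int(\Pi_p\phi)F$ for $F=F_p$ and $F=F_p'$. We put $M_p=\|\Pi_p\phi\|_{L^2(Y')}$.

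Expand $\phi$ into a Fourier series on each torus. Cuspidality removes the zero frequency, and $\Pi_p$ retains the frequencies divisible by $p$. A non-zero frequency $\xi$ has length $\gg N^{-A}$. Since $P$ is at least a fixed power of $N$, at most $O(1+\log(1+|\xi|))=O(1+|\xi|^2)$ primes of $\cP$ divide $\xi$. By Parseval's identity,
\[
\sum_{p\in\cP}M_p^2\ll\|\phi\|_2^2+\|\nabla\phi\|_2^2\ll_\mu1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
By \eqref{eq:amp} and Lemmas \ref{lem:norms} and \ref{lem:mass}, every $p\in\cP$ satisfies
\[
|\phi(L)|\ll\big(|\lambda_\phi(p)|+\|\Phi_p\|_2+1\big)M_p.
\]
Sum over $p$ and apply Cauchy--Schwarz. Lemma \ref{lem:RS} gives $|\cP|\,|\phi(L)|\ll P^{1/2}N^\eps$, and $|\cP|\gg P/\log P$.
\end{proof}

\section{Final steps}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
Use the good superlattices of Section \ref{sec:bulk}. By Lemma \ref{lem:RS}, at least half of the primes in $\cP$ satisfy $\lambda_\phi(p)\ll N^\eps$. Divide \eqref{eq:amp} by $|\cG_p|$, average over these primes, and apply \eqref{eq:pretrace} to each of the two sums. By Corollary \ref{cor:short} and \eqref{eq:small},
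\begin{equation}\label{eq:final}
|\phi(z)|^2\ll N^\eps\Big(P^{-1}+P^{-2n}\sum_aC(a)\Big).
\end{equation}

First take $P=N^{1/4}$. We use Proposition \ref{prop:each} when $K(a)<1$ and \eqref{eq:gen2} otherwise. Lemma \ref{lem:mult} and a dyadic decomposition give $\sum_aC(a)\ll\Delta P^{2n-1}N^\eps$. Hence $\phi(z)\ll\Delta^{1/2}N^{-1/8+\eps}$, which is the first assertion for $n\le7$.

For $n\ge8$, take $P=N^{(2n-3)/(4n)}$, which satisfies $P^2\le N/\Delta$. We use Proposition \ref{prop:each} when $K(a)\le P^{1/(n-1)}$ and \eqref{eq:gen1} otherwise. By Lemma \ref{lem:mult},
\[
\sum_aC(a)\ll N^\eps\Big(\Delta P^{2n-1+\frac2{n-1}}+NP^{2n}(P^2/N)^{n-1}\Big).
\]
Inserting this into \eqref{eq:final} gives
\[
|\phi(z)|^2\ll N^\eps\Big(\Delta N^{-\frac{(n-3)(2n-3)}{4n(n-1)}}+N^{-\frac{n-3}{2n}}\Big)\ll\Delta N^{-\frac12+\frac7{4n}+\eps},
\]
because $(n-3)(2n-3)\ge(n-1)(2n-7)$.

The second assertion follows from $\theta_n-1/(8n^2)\ge\delta_n$.
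\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $P=c_1N^{1/(n(n+3))}$, with a small constant $c_1>0$. If \eqref{eq:gap} failed for every $k$, induction would give $\lambda_i\le C^iP^{2i+2}$ for all $i$. Then
\[
N\ll\lambda_1\cdots\lambda_n\le C^{n(n+1)/2}P^{n(n+3)},
\]
which is false for small $c_1$. So Proposition \ref{prop:cusp} applies at every point of $\Omega_N^\natural$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
The sum of $\phi$ over all superlattices of index $p$ is $p^{(n-1)/2}\overline{\lambda_\phi(p)}\phi(L)$. Apply \eqref{eq:pretrace} with suitable coefficients of modulus one. With $P=N^{1-1/n}$, Corollary \ref{cor:short} gives
\[
P^{n-1}\Big(\sum_{p\in\cP}|\lambda_\phi(p)|\Big)^2|\phi(z)|^2\ll P^nN^\eps.
\]
Hence $|\phi(z)|^2\ll P^{1-2\vartheta}N^\eps$.
\end{proof}

\begin{thebibliography}{KNS}

\bibitem[AT]{AT} E. Assing and R. Toma, \emph{The orbit method in number theory through the sup-norm problem for $\GL(2)$}, arXiv:2503.06224.

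\bibitem[BH]{BH} V. Blomer and R. Holowinsky, \emph{Bounding sup-norms of cusp forms of large level}, Invent. Math. 179 (2010), 645--681.

\bibitem[BM1]{BM4} V. Blomer and P. Maga, \emph{The sup-norm problem for $\PGL(4)$}, Int. Math. Res. Not. (2015), 5311--5332.

\bibitem[BM2]{BM} V. Blomer and P. Maga, \emph{Subconvexity for sup-norms of cusp forms on $\PGL(n)$}, Selecta Math. 22 (2016), 1269--1287.

\bibitem[BL]{BL} J. Bourgain and E. Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. 233 (2003), 153--171.

\bibitem[BT]{BT} F. Brumley and N. Templier, \emph{Large values of cusp forms on $\GL_n$}, Selecta Math. 26 (2020), Paper 63.

\bibitem[Ca]{Cassels} J. W. S. Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1997.

\bibitem[HT]{HT} G. Harcos and N. Templier, \emph{On the sup-norm of Maass cusp forms of large level. III}, Math. Ann. 356 (2013), 209--216.

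\bibitem[HRR]{HRR} R. Holowinsky, G. Ricotta and E. Royer, \emph{The amplification method in the $\GL(3)$ Hecke algebra}, arXiv:1412.5022.

\bibitem[Hu]{Hu} Y. Hu, \emph{Sup norm on $\PGL_n$ in depth aspect}, arXiv:1809.00617.

\bibitem[IS]{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.

\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981), 499--558.

\bibitem[Ke]{Kerr} B. Kerr, \emph{Some multiplicative equations in finite fields}, arXiv:1903.08841.

\bibitem[KNS]{KNS} I. Khayutin, P. D. Nelson and R. S. Steiner, \emph{Theta functions, fourth moments of eigenforms and the sup-norm problem II}, arXiv:2207.12351.

\bibitem[Ko]{Kon} S. V. Konyagin, \emph{Estimates of character sums in finite fields}, Math. Notes 88 (2010), 503--515.

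\bibitem[Li]{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010), 727--755.

\bibitem[LV]{LV} E. Lindenstrauss and A. Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. 17 (2007), 220--251.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem[Sa]{Saha} A. Saha, \emph{Hybrid sup-norm bounds for Maass newforms of powerful level}, Algebra Number Theory 11 (2017), 1009--1045.

\bibitem[Sc]{Schmidt} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968), 327--339.

\bibitem[SV]{SV} L. Silberman and A. Venkatesh, \emph{Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras}, Contemp. Math. 739 (2019).

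\bibitem[So]{Sound} K. Soundararajan, \emph{Quantum unique ergodicity for $\SL_2(\Z)\backslash\mathbb H$}, Ann. of Math. 172 (2010), 1529--1538.

\bibitem[To1]{Toma23} R. Toma, \emph{Hybrid bounds for the sup-norm of automorphic forms in higher rank}, Trans. Amer. Math. Soc. 376 (2023), 5573--5600.

\bibitem[To2]{Toma} R. Toma, \emph{The sup-norm problem for newforms of large level on $\PGL(n)$}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
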